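# Quantitative and Dynamic Büchi Games in $O(n^2\log n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract**

Chatterjee and Henzinger showed that a Büchi game with $n$ vertices and $m$ edges can be solved in $O(n^2)$ time. Their bound concerns one fixed game and determines only who wins. For counting the visits that can be forced, and for games that change over time, the bound has remained $O(nm)$, which is cubic on dense graphs. We extend the quadratic bound in both directions, at the cost of at most a logarithmic factor. (1) A sequence of $L$ Büchi games, obtained online by weakening player 1 with $O(n)$ edge deletions and any number of edge insertions, can be solved in total time $O(n^2\log(1+L))$. The case $L=1$ is their theorem. (2) The winning set can be maintained under any number of insertions of player-1 edges in total time $O(n^2\log(1+m/n))$. (3) Within the same time we compute the exact values of games with arbitrary nonnegative rewards; the Büchi problem asks only which of these values are infinite. All algorithms are deterministic.

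## 1 Introduction

In an alternating game two players move a token forever along the edges of a directed graph with $n$ vertices and $m$ edges. The owner of the current vertex chooses the next edge. In a *Büchi game*, player 1 wins if a given set $B$ is visited infinitely often. In the quantitative version, every edge carries a nonnegative reward, and player 1 maximizes the total reward. If the edges leaving $B$ have reward 1 and all others have reward 0, then the value of a vertex is the number of visits to $B$ that player 1 can force. It is infinite exactly when he wins the Büchi game.

Büchi games are the basic model for liveness requirements in verification and synthesis. The classical algorithm takes $O(nm)$ time, and a logarithmic factor can be saved on sparse graphs [6, 5]. Chatterjee and Henzinger [3, 4] obtained $O(n^2)$ time. Their algorithm removes losing sets and pays $O(n)$ per removed vertex, but it spends up to $\Theta(n^2)$ time to confirm that no losing set is left. A single game needs this confirmation once. A changing game needs it at every query, and the natural algorithm for values needs it for every value.

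For these harder problems, [3, Section 5] uses progress measures [9] instead. It obtains total time $O(nm)$ for insertions of player-1 edges, for deletions of player-1 edges, and for the number of visits to $B$. To our knowledge these bounds have not been improved. Values can be computed by a variant of Dijkstra's algorithm when no cycle has reward zero [11, 2], but that assumption makes the Büchi problem trivial.

**Our contributions.** An update is *decremental* if it deletes a player-1 edge, inserts a player-2 edge, or removes a vertex from $B$. The three reverse updates are *incremental*. Let $k$ be the number of edge deletions in a sequence of updates. Insertions do not count towards $k$.

1. If the winning set is requested $L$ times during a decremental sequence, all requests can be answered online in total time $O(n(n+k)\log(1+L))$ (Theorem 4.2). The main theorem of [3] is the case $L=1$, $k=0$. Applying that theorem to each request costs $O(Ln^2)$.
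2. The winning set can be maintained after every update of an incremental or a decremental sequence in total time $O(n(n+k)\log(1+m/n))$ (Theorem 4.1). For insertions of player-1 edges this replaces $O(nm)$ by $O(n^2\log(1+m/n))$. Over $\Theta(n^2)$ insertions the amortized time drops from $O(n)$ to $O(\log n)$.
3. For arbitrary nonnegative rewards, all values can be computed in time $O(n^2\log(1+m/n))$. The numbers of visits to $B$ can also be computed in time $O(n^2\log(2+|B|))$ (Theorem 5.1).

On dense graphs and for $k=O(n)$, these bounds are within a logarithmic factor of the input size. We do not obtain a faster algorithm for the winning set of one fixed game. In particular, we leave open whether sparse Büchi games can be solved in truly subquadratic time, and whether our logarithmic factors can be removed.

All three results use one procedure, which lifts a progress measure while rarely looking at most edges. The closest earlier work is the $O(n^2\log n)$ algorithm of Bender, Fineman, Gilbert and Tarjan [1] for incremental cycle detection. That problem is a one-player case of Theorem 4.1, and it can now be solved in almost-linear time [7]. From [1] we take two ideas: store an edge until a rank passes a threshold, and raise a rank once many edges have been examined at one scale. Lazy scanning also appears in decremental shortest paths [12].

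Games add two difficulties. One player needs only one good edge, and many vertices may have to share a rank. We treat the edges of that player as constraints in the reverse direction, and we place large ties at ranks divisible by large powers of two. This placement is in the spirit of succinct progress measures [10].

Section 2 gives the definitions and Section 3 the lifting procedure. Section 4 treats changing games and Section 5 treats values.

## 2 Definitions

**Game graphs.** A *game graph* is a directed graph $(V,E)$ without parallel edges, together with a partition $(V_1,V_2)$ of $V$. Player $i$ owns the vertices of $V_i$ and the edges leaving them. Every vertex has a successor at all times. A *play* is an infinite path. A *strategy* chooses the next edge whenever the path so far ends in a vertex of its player. It is *memoryless* if the choice depends only on that vertex.

**Objectives.** Given $B\subseteq V$, player 1 wins the plays that visit $B$ infinitely often, and player 2 wins all others. Let $W_i$ be the set of vertices from which player $i$ can force a win.

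**Theorem 2.1 (Memoryless determinacy [8]).** *The sets $W_1$ and $W_2$ partition $V$. Each player $i$ has a memoryless strategy that wins from every vertex of $W_i$ and keeps the play in $W_i$.*

The *player-$i$ attractor* of a set $U$ consists of the vertices from which player $i$ can force a visit to $U$. It is obtained from $U$ by repeatedly adding a vertex of player $i$ with some successor in the set, or an opponent's vertex with all successors in the set.

**Values.** Given rewards $w:E\to\mathbb R_{\ge0}$, the *value* $\mathrm{val}(v)\in[0,\infty]$ is the supremum of the total rewards that player 1 can guarantee from $v$.

**Updates and cost model.** A sequence of updates is either entirely incremental or entirely decremental, and it is revealed online. For such a sequence, $m$ counts all edges that are ever present, so $n\le m\le n^2$. The winning set is represented by a membership array. We use a RAM with $O(\log n)$-bit words. Rewards are only added and compared, at unit cost. Logarithms are binary.

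## 3 Lazy Lifting of Progress Measures

In this section one player is called Min and the other Max. The applications decide which is which.

**Notations.** Fix an integer $q$ with $1\le q\le n$. Let $R$ be the least power of two with $R\ge 60n/q$, so that $qR=O(n)$. Let $[R]=\{1,\dots,R\}$. Every vertex $v$ has a nondecreasing *step function* $s_v:[R]\to[R]$ that can be evaluated in constant time. We allow three updates:

- inserting a Max edge;
- deleting a Min edge, at most $n$ times in total;
- replacing a step function by one that is pointwise at least as large, $O(n)$ times in total.

Each vertex $v$ has two *nodes*, its *entry* $v^-$ and its *exit* $v^+$. A *measure* $\rho$ gives each node a *rank* in $[R]$. For a function $\rho$ on entries, let $\mathrm{opt}_v\rho$ be the minimum of $\rho(u^-)$ over the successors $u$ of $v$ if $v$ belongs to Min, and the maximum otherwise. A measure is *valid* if every $v$ satisfies

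$$\text{(V1)}\quad \rho(v^-)\ge s_v(\rho(v^+)),\qquad\qquad \text{(V2)}\quad \rho(v^+)\ge \mathrm{opt}_v\rho .$$

Every edge $e=(v,u)$ has a *lower* and an *upper* node:

$$(\mathrm{lo}(e),\mathrm{hi}(e))=\begin{cases}(u^-,v^+)&\text{if $e$ is a Max edge,}\\ (v^+,u^-)&\text{if $e$ is a Min edge.}\end{cases}$$

If (V2) holds with equality everywhere, then $\rho(\mathrm{lo}(e))\le\rho(\mathrm{hi}(e))$ for all edges of both players. Distinct edges with the same upper node have distinct lower nodes. The exit of a Min vertex is never an upper node.

A *dyadic interval* is an open interval $I=(a2^j,(a+1)2^j)\subseteq(0,R)$ with integers $a\ge0$ and $j\ge1$. Its length is $|I|=2^j$. Every integer $c$ with $0<c<R$ is the midpoint of exactly one dyadic interval $I(c)$.

For integers $1\le a\le b<R$, let $\mathrm{mid}(a,b)$ be the unique integer in $[a,b]$ divisible by the highest power of two. Then
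$$[a,b]\subseteq I(\mathrm{mid}(a,b)),\tag{1}$$
because both endpoints of that interval are divisible by a higher power of two. We obtain $\mathrm{mid}(a,b)$ from $b$ by clearing all bits below the highest bit in which $a-1$ and $b$ differ. With a table of size $R$ this takes constant time.

### 3.1 Spread measures

We first construct measures in which no dyadic interval is crowded. They are used only in the analysis.

For each deleted edge $e$ we introduce a *ghost* $g_e$. Nodes and ghosts are called *items*, and there are at most $3n$ of them. We extend a function $d:V\to\mathbb N\cup\{\infty\}$ to items by
$$d(v^-)=d(v),\qquad d(v^+)=\mathrm{opt}_v d,\qquad d(g_{(v,u)})=d(u).$$

**Lemma 3.1.** *For every such $d$ there is a nondecreasing map $\phi$ from the values of $d$ to $[R]$ with the following properties.*

1. *$\phi(a)=R$ if and only if $a=\infty$.*
2. *Two different values have the same image only if $q>1$ and this image is odd.*
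3. *For every dyadic interval $I$, fewer than $q|I|$ items $x$ satisfy $\phi(d(x))\in I$.*

*Proof.* Partition the items of finite value into classes of equal value, and scan the classes in increasing order. Add a class to the current group if the group then has at most $q$ items. Otherwise start a new group with it. Let the groups have sizes $n_1,\dots,n_t$. Two consecutive groups together have more than $q$ items, so $t\le 6n/q+1$. Hence the numbers $a_j=\lceil n_j/q\rceil$ sum to at most $3n/q+t\le10n/q$.

Let $b_j$ be the least power of two with $b_j\ge a_j$. Put $p_0=0$, and let $p_j$ be the least odd multiple of $b_j$ with $p_j\ge p_{j-1}+b_j$. Map the values of group $j$ to $p_j$, and map $\infty$ to $R$. Since $p_j-p_{j-1}<3b_j<6a_j$, we have $p_t<R$. This proves the first property. A group with two classes has at most $q$ items, so $q>1$, $b_j=1$, and $p_j$ is odd. This proves the second.

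Suppose that $p_j\in I$. Then $p_j$ is not a multiple of $|I|$, so $b_j<|I|$ and $b_j$ divides the left endpoint of $I$. Thus $I$ contains the $b_j$ integers of $(p_j-b_j,p_j]$. These sets are disjoint for different $j$, and $I$ contains $|I|-1$ integers. The third property follows from $n_j\le qb_j$. ∎

We call $\rho^*=\phi\circ d$ the *spread measure* of $d$. Since $\phi$ is nondecreasing, $\rho^*$ satisfies (V2) with equality. It is therefore valid as soon as it satisfies (V1).

### 3.2 New algorithm

**Informal description.** The algorithm only increases ranks. Each edge $e$ has a *fence* $f(e)$, which is at most the rank of its upper node. The edge needs attention when its lower node passes the fence. We then choose a new fence between the two ranks. If many edges with the same upper node receive the same fence, their lower nodes cannot all fit into the surrounding dyadic interval. The upper node may then leave that interval, which limits the work spent there.

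**The algorithm LazyLift.** An edge $e$ is *stale* if $\rho(\mathrm{lo}(e))>f(e)$. A Min edge is *tight* if its two nodes have equal rank. For each node $y$ and each integer $0<c<R$ we keep a list $Z(y,c)$ of edges. Nothing is ever removed from these lists, even when an edge is deleted.

Initially all ranks are 1, all fences are 0, and all lists are empty. An inserted edge gets fence 0. Besides the updates above, we allow the caller to *raise* the rank of an entry; this is used only in Section 4.2. After the initialization, and after each update or raise, we apply the following operations until none is applicable.

1. **Step$(v)$** applies if (V1) fails at $v$. Set $\rho(v^-):=s_v(\rho(v^+))$.
2. **Refresh$(e)$** applies if $e$ is stale. Let $x=\mathrm{lo}(e)$ and $y=\mathrm{hi}(e)$.
   - (a) Set $\rho(y):=\max\{\rho(x),\rho(y)\}$.
   - (b) If $\rho(y)=R$, set $f(e):=R$ and return.
   - (c) Let $c=\mathrm{mid}(\rho(x),\rho(y))$. Set $f(e):=c$ and append $e$ to $Z(y,c)$.
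   - (d) If $|Z(y,c)|=q|I(c)|$, set $\rho(y)$ to the right endpoint of $I(c)$.
3. **Lift$(v)$** applies if no edge is stale, $v$ is a Min vertex without a tight out-edge, and $\rho(v^+)<R$. Increase $\rho(v^+)$ by one, and refresh the out-edges of $v$ that have become stale.

**Lemma 3.2.** *The following assertions hold.*

1. *Every edge satisfies $f(e)\le\rho(\mathrm{hi}(e))$, and each refresh strictly increases its fence.*
2. *Every Min edge satisfies $\rho(\mathrm{lo}(e))\le\rho(\mathrm{hi}(e))$.*
3. *The list $Z(y,c)$ has no repetitions and has length at most $q|I(c)|$.*
4. *When no operation applies, $\rho$ is valid.*

*Proof.* Ranks never decrease. A refresh puts the fence between the two current ranks, while the old fence was below the lower rank. This gives the first assertion and excludes repetitions.

The exit of a Min vertex changes only in Lift. It increases by one, and only when all its successors have strictly larger entry rank. This gives the second assertion.

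By (1), an edge is appended to $Z(y,c)$ only while $\rho(y)\in I(c)$. Step (d) ends this for good when the length reaches $q|I(c)|$.

Finally, suppose that no operation applies. Then (V1) holds. No edge is stale, so $\rho(\mathrm{lo}(e))\le f(e)\le\rho(\mathrm{hi}(e))$, which gives (V2) at Max vertices. Every Min vertex has a tight out-edge or exit rank $R$, which gives (V2) there. ∎

**Lemma 3.3.** *Fix a moment $\tau$ of the execution. Let $\rho^*$ be a valid spread measure for the graph and step functions at time $\tau$. Suppose that every raise before $\tau$ preserves the inequality $\rho\le\rho^*$. Then $\rho\le\rho^*$ at time $\tau$.*

*Proof.* The inequality holds initially. We show that every rank change up to time $\tau$ preserves it. At the time of the change, every Max edge is also present at $\tau$, every Min edge present at $\tau$ is present, and each step function is at most its version at $\tau$.

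Step preserves the inequality by monotonicity of $s_v$ and (V1) for $\rho^*$. In Lift$(v)$, every successor $u$ at time $\tau$ has $\rho^*(u^-)\ge\rho(u^-)>\rho(v^+)$, so $\rho^*(v^+)\ge\rho(v^+)+1$. Part (a) of Refresh changes nothing for a Min edge, by Lemma 3.2. For a Max edge it is justified by $\rho^*(y)\ge\rho^*(x)\ge\rho(x)$.

Consider part (d), with $I=I(c)$. Suppose that $\rho^*(y)$ is below the right endpoint of $I$. Since $\rho^*(y)\ge\rho(y)$ and $\rho(y)\in I$, we have $\rho^*(y)\in I$. To each $e'\in Z(y,c)$ we assign an item whose $\rho^*$-rank lies in $I$.

- If $e'$ is present at time $\tau$, take $\mathrm{lo}(e')$. Its rank was in $I$ when $e'$ was appended. So $\rho^*(\mathrm{lo}(e'))$ exceeds the left endpoint of $I$, and it is at most $\rho^*(y)$.
- If $e'$ is deleted by time $\tau$, it is a Min edge. Take its ghost, whose $\rho^*$-rank equals $\rho^*(y)$.

These are $q|I|$ distinct items, contrary to Lemma 3.1. ∎

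**Running time analysis.**

**Lemma 3.4.** *LazyLift uses $O(n^2)$ space for its rank tables and runs in total time $O(n^2\min\{\log R,\log(1+m/n)\})$.*

*Proof.* We first count refreshes. At most one per edge returns in part (b), since fence $R$ is never passed. Every other refresh appends to a list. Let $m_y$ be the number of edges ever present with upper node $y$. There are $R/2^j$ dyadic intervals of length $2^j$. By Lemma 3.2, the lists of $y$ have total length at most
$$\sum_{j=1}^{\log R}\frac R{2^j}\min\{q2^j,m_y\}\ \le\ qR\,\min\{\log R,\ 2+\log(1+m_y)\}.$$
Sum over the $2n$ nodes, using $qR=O(n)$, $\sum_y m_y=m$, and concavity of the logarithm. The number of refreshes is then within the stated bound.

To find stale edges, store each non-stale edge $e$ in a doubly linked bucket indexed by $(\mathrm{lo}(e),f(e))$. When the rank of $x$ grows from $r$ to $r'$, move its buckets $r,\dots,r'-1$ to a queue. This costs $O(nR)$ in total, plus $O(1)$ per refresh.

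A Min edge is tight initially or becomes tight during a Lift of its source $v$. At the end of that Lift, a tight out-edge has fence $\rho(v^+)$, so we find all of them by inspecting one bucket. Each edge is inspected at most once per fence value. We record each tight edge at both its nodes, and erase the records when the upper rank grows or the edge is deleted. This also maintains the set of Min vertices without a tight out-edge.

Condition (V1) is tested whenever $\rho(v^+)$ or $s_v$ changes. Each Step, Lift and raise increases a rank, so there are $O(nR)$ of them. The tables of buckets and lists have $O(nR)$ entries. Initialization and the updates themselves cost $O(nR+m)=O(n^2)$. ∎

## 4 Decremental and Incremental Algorithms

LazyLift allows $n$ deletions. In both algorithms below we restart it on the current game after every $n$ deletions. This multiplies the time by $O(1+k/n)$, so the proofs assume $k\le n$.

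### 4.1 Maintaining the winning set

We run LazyLift with $q=1$, without raises, and with the following choices.

| Sequence | Min | $s_v(r)$ for $v\notin B$ | $s_v(r)$ for $v\in B$ |
|---|---|---|---|
| decremental | player 1 | $\min\{r+1,R\}$ | $1$ if $r<R$, and $R$ if $r=R$ |
| incremental | player 2 | $r$ | $\min\{r+1,R\}$ |

In both rows, every update of the game is one of the updates allowed in Section 3.

**Lemma 4.1.** *After each update has been processed, Min wins from $v$ if and only if $\rho(v^-)<R$.*

*Proof.* Suppose that $\rho(v^-)<R$, and let Min always move to a successor of least entry rank. The measure is valid and all step functions map $R$ to $R$. So every resulting play $v=v_0,v_1,\dots$ satisfies $\rho(v_{i+1}^-)\le\rho(v_i^+)<R$ for all $i$. In the decremental case the entry rank drops at each move from a vertex outside $B$, so $B$ is visited infinitely often. In the incremental case it never grows and drops at each move from $B$, so $B$ is visited finitely often. In both cases Min wins.

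Conversely, let $W$ be the current winning set of Min, and fix a strategy from Theorem 2.1. Put $d(v)=\infty$ outside $W$. For $v\in W$, consider the plays from $v$ that follow the strategy. In the decremental case, let $d(v)$ be the largest number of moves before the first visit to $B$. In the incremental case, let it be the largest number of visits to $B$. Both numbers are at most $n$, since otherwise Max could repeat a cycle and win.

For $v\in W$ the value $d(v^+)$ is finite. In the decremental case, $d(v^+)<d(v)$ if $v\notin B$. In the incremental case, $d(v^+)\le d(v)$, strictly if $v\in B$. Since $q=1$, the map $\phi$ of Lemma 3.1 is strictly increasing. So the spread measure $\rho^*$ of $d$ satisfies (V1) on $W$. Outside $W$, (V1) holds because $\rho^*(v^-)=R$. Lemma 3.3 now gives $\rho(v^-)\le\rho^*(v^-)<R$ for $v\in W$. ∎

Lemmas 3.4 and 4.1 give the following theorem.

**Theorem 4.1.** *The winning set of a Büchi game can be maintained under an incremental or a decremental sequence of updates with $k$ edge deletions in total time $O(n(n+k)\log(1+m/n))$.*

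### 4.2 A sequence of $L$ Büchi games

Now let the sequence be decremental, and let the winning set be requested at most $L$ times, where $L\ge1$ is given. For $L>n$, Theorem 4.1 already gives the bound we want. So assume $L\le n$, and let $q$ be the largest power of two with $q\le n/L$. Then $n/q<2L$ and $R=O(L)$.

**Notations.** We maintain a growing set $D\subseteq W_2$ of *dead* vertices that equals its own player-2 attractor. Decremental updates preserve $D\subseteq W_2$. The other vertices are *live*. We maintain the lists of live successors and of live player-2 predecessors, together with their lengths. Doing so, and closing $D$ under the attractor, takes $O(m)$ time in total.

A live vertex is a *target* if it lies in $B$, and *ordinary* otherwise. A *trap* is a nonempty set $T$ of ordinary vertices in which every player-1 vertex has all its live successors in $T$, and every player-2 vertex has a successor in $T$. Player 2 wins from a trap, since he can keep the play there unless it enters $D$.

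Let $d(v)$ be the least number of moves within which player 1 can force a visit to a target without visiting $D$. Put $d(v)=\infty$ if he cannot. Let $T^*$ be the set of live vertices with $d(v)=\infty$. Every live player-1 vertex has a live successor, and live player-2 vertices have only live successors. Hence $T^*$ is a trap if it is nonempty. If it is empty, player 1 can reach targets again and again, so $D=W_2$.

**Computing $T^*$.** We run LazyLift on the whole game graph, with player 1 as Min. Targets have the constant step function 1, and dead vertices have the constant step function $R$. For ordinary vertices,
$$s_v(r)=\begin{cases}r& r\text{ odd},\\ \min\{r+1,R\}& r\text{ even}.\end{cases}$$
Each step function changes at most twice, and only upwards. Validity now permits cycles within an odd rank. A *sweep* deals with them by doing the following for $r=1,3,\dots,R-1$.

1. Let $A_r=\{v:\rho(v^-)=r\}$. Call a vertex *good* if its entry rank is below $r$ or it is marked in this iteration.
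2. Mark the targets in $A_r$. Then, as long as possible, mark player-1 vertices of $A_r$ with a good successor and player-2 vertices of $A_r$ with only good successors.
3. Raise the entries of all unmarked vertices of $A_r$ to $r+1$. Then run LazyLift until no operation applies.

**Lemma 4.2.** *After a sweep, $\rho(v^-)<R$ if and only if $d(v)<\infty$.*

*Proof.* We first show by induction that after iteration $r$, every vertex of entry rank at most $r$ has finite $d$. At the start of iteration $r$, this is known for ranks up to $r-2$. A vertex of entry rank $r-1$ is a target or, since $r-1$ is even, has exit rank at most $r-2$. By (V2) it too has finite $d$. Hence all good vertices have finite $d$. The unmarked vertices leave rank $r$, and ranks never decrease, so the induction step is complete.

For the converse, fix $d$ at the time of this sweep and let $\rho^*$ be its spread measure. An ordinary vertex with finite $d$ has $d(v^+)<d(v)$. By Lemma 3.1, either $\rho^*(v^+)<\rho^*(v^-)$, or the two ranks are equal and odd. So (V1) holds there. At all other vertices it is immediate. By Lemma 3.3, it remains to show that the raises of this sweep and of all earlier sweeps preserve $\rho\le\rho^*$.

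Consider an iteration $r$ of any of these sweeps, starting with $\rho\le\rho^*$. We show by induction on $d(v)$ that every $v\in A_r$ with $\rho^*(v^-)=r$ gets marked. If $d(v)=0$, then $v$ was also a target at that earlier time, and it is marked. Otherwise, every $u$ with $d(u)<d(v)$ satisfies $\rho(u^-)\le\rho^*(u^-)\le r$. It has entry rank below $r$ or is marked by induction, so it is good. In the game that defines $d$, some successor of $v$ (if $v\in V_1$) or every successor (if $v\in V_2$) is such a vertex $u$. The same holds at the earlier time, because the updates are decremental. Hence $v$ is marked. So only entries with $\rho^*(v^-)\ge r+1$ are raised. ∎

**Lemma 4.3.** *Any $O(L)$ sweeps, together with all work of LazyLift, take $O(n^2\log(1+L))$ time.*

*Proof.* Lemma 3.4 bounds the work of LazyLift. We keep the vertices in lists by entry rank, and claim that the marking in iteration $r$ takes $O(1+q|A_r|)$ time.

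An ordinary $v\in A_r$ has $\rho(v^+)\le r$. If $\rho(v^+)<r$, it can be marked at once by (V2). Suppose that $\rho(v^+)=r$. If $v\in V_1$, all its successors have entry rank at least $r$, by Lemma 3.2. If $v\in V_2$, they all have entry rank at most $r$. In either case only the edges from $v$ into $A_r$ need to be examined. Both nodes of such an edge have rank $r$, so its fence is $r$. It therefore appears in $Z(y,r)$ for a node $y$ of a vertex in $A_r$. Since $r$ is odd, each of these lists has length at most $2q$. We collect the relevant edges from these lists, skipping deleted ones, and mark by the usual linear-time attractor computation. This proves the claim.

A vertex that lies in $j$ of the sets $A_r$ in one sweep gains at least $j-1$ in entry rank during that sweep. So all marking takes $O(L(R+qn)+qnR)=O(n^2)$ time. ∎

**Answering a request.** Small traps are found by a variant of the degree-doubling search of [3]. Call a live vertex *$h$-heavy* if it has more than $h$ live player-2 predecessors, or if it belongs to player 1 and has more than $h$ live successors. If a trap contains an $h$-heavy vertex, then adding the trap to $D$ and closing under the attractor kills more than $h$ vertices.

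A trap without $h$-heavy vertices can be found, if one exists, in $O(nh)$ time. Start from the ordinary vertices that are not $h$-heavy, and repeatedly discard those that violate the trap condition. Only the live player-1 edges leaving these vertices and the live player-2 edges entering them are needed, and there are at most $2nh$ of them.

To answer a request we repeat the following.

1. For $h=1,2,4,\dots,q$, look for a trap without $h$-heavy vertices. At the first success, add it to $D$, close $D$ under the attractor, and start again.
2. If all these searches fail, compute $T^*$ by a sweep. If $T^*$ is empty, report $W_1=V\setminus D$. Otherwise add $T^*$ to $D$, close $D$, and start again.

**Theorem 4.2.** *Given $L\ge1$, any $L$ requests for the winning set during a decremental sequence with $k$ edge deletions can be answered online in total time $O(n(n+k)\log(1+L))$.*

*Proof.* Only vertices of $W_2$ enter $D$, and we stop only when $T^*$ is empty. So the answers are correct.

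A first success at $h$ costs $O(nh)$. It kills more than $h/2$ vertices, because for $h>1$ the trap contains an $(h/2)$-heavy vertex. These repetitions cost $O(n^2)$ in total.

Every other repetition costs $O(nq)$ plus a sweep. It either ends a request or finds a trap with a $q$-heavy vertex and kills more than $q$ vertices. There are at most $L+n/q\le3L$ such repetitions. The bound follows from $Lnq\le n^2$ and Lemma 4.3. ∎

## 5 Algorithm for Quantitative Büchi Games

We settle the vertices in increasing order of value, as in [11]. A decremental game takes care of the cycles of reward zero. Call an edge *positive* if its reward is positive.

**Notations.** Each vertex has a label $x(v)$, which is $\infty$ until the vertex is settled. If $v$ has a positive out-edge, its *deadline* $t(v)$ is the maximum (for $v\in V_1$) or the minimum (for $v\in V_2$) of $w(v,u)+x(u)$ over its positive out-edges. Other vertices have no deadline.

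The auxiliary game $H$ consists of $V$, the edges of reward zero, and two new vertices $\mathsf{win}$ and $\mathsf{lose}$ with self-loops. Its only Büchi vertex is $\mathsf{win}$. We add the following edges.

- Every $v\in V_1$ has an edge to $\mathsf{lose}$. If $v$ has a deadline, it also has an edge to $\mathsf{win}$, which is deleted when $v$ *expires*.
- Every $v\in V_2$ has an edge to $\mathsf{win}$. An edge to $\mathsf{lose}$ is inserted when $v$ expires.

**The algorithm.** Start with $\lambda=0$ and repeat the following round.

1. Request the winning set of $H$. Settle every unsettled $v\in V$ that is won by player 2, setting $x(v):=\lambda$. Update the deadlines.
2. If no unexpired vertex has a finite deadline, stop and output $x$. Otherwise let $\lambda$ be the least such deadline, and let all unexpired vertices with deadline $\lambda$ expire.

Whenever a deadline changes in Step 1, its new value exceeds the current $\lambda$. So $\lambda$ increases strictly, and the deadline of an expired vertex never changes again.

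From now on $x$ and $t$ denote the final labels and deadlines. For real $\lambda\ge0$, let $H_\lambda$ be the version of $H$ in which exactly the vertices with $t(v)\le\lambda$ have expired. This is the game examined in the last round whose parameter in Step 1 is at most $\lambda$. Since the updates are decremental,
$$x(v)\le\lambda\iff\text{player 2 wins } H_\lambda\text{ from }v.\tag{2}$$

**Lemma 5.1.** *We have $\mathrm{val}(v)\le x(v)$ for all $v$.*

*Proof.* Let $\lambda=x(v)<\infty$, so that player 2 wins $H_\lambda$ from $v$. If $v\in V_1$, he wins from all successors of $v$ in $H_\lambda$. By (2), the edges of reward zero lead to labels at most $\lambda$. If $v$ has positive edges, it has expired, so $t(v)\le\lambda$. Thus every out-edge satisfies
$$w(v,u)+x(u)\le x(v).$$
If $v\in V_2$, then $v$ has expired or has an edge of reward zero to a vertex won by player 2. In either case some out-edge satisfies the same inequality. By always choosing such edges, player 2 bounds every partial sum of rewards by the label of the starting vertex. ∎

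**Lemma 5.2.** *We have $\mathrm{val}(v)\ge x(v)$ for all $v$.*

*Proof.* Let $0\le\lambda<x(v)$. We show that player 1 can collect more than $\lambda$. By (2), he has a memoryless strategy that forces a visit to $\mathsf{win}$ in $H_\lambda$. He follows it in the original game as long as edges of reward zero are played. After finitely many moves one of two things happens.

- The strategy moves from a player-1 vertex $z$ to $\mathsf{win}$. Then $t(z)>\lambda$, and player 1 instead takes a positive edge $(z,u)$ with $w(z,u)+x(u)>\lambda$.
- Player 2 takes a positive edge $(z,u)$. Since player 1 wins $H_\lambda$ from $z$, this vertex has not expired. Again $w(z,u)+x(u)\ge t(z)>\lambda$.

If $w(z,u)>\lambda$, we are done. Otherwise $0\le\lambda-w(z,u)<x(u)$, and player 1 continues from $u$ with threshold $\lambda-w(z,u)$. The threshold falls each time by at least the least positive reward, so this ends after finitely many repetitions. ∎

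**Running time analysis.** Each vertex expires at most once. So there are at most $n+1$ rounds and at most $n$ decremental updates of $H$. Scanning the vertices takes $O(n)$ time per round. The deadlines are maintained in $O(m)$ total time, using a running minimum or maximum and a count of unsettled successors along positive edges. The game $H$ has $n+2$ vertices and $O(m)$ edges, so Theorem 4.1 bounds the remaining work by $O(n^2\log(1+m/n))$.

Suppose now that the rewards count visits to $B$. The value is infinite on $W_1$. On $W_2$ it is at most $|B|$, because a memoryless winning strategy of player 2 allows no vertex of $B$ to repeat. All finite deadlines are then integers at most $|B|+1$. So there are at most $|B|+2$ rounds, and we may use Theorem 4.2 with $L=|B|+2$ instead.

**Theorem 5.1.** *The values of all vertices in a game with nonnegative rewards can be computed in time $O(n^2\log(1+m/n))$. For a Büchi game, the winning set and the exact number of visits to $B$ that player 1 can force from every other vertex can also be computed in time $O(n^2\log(2+|B|))$.*
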